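\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eqd}{\stackrel{\mathrm d}{=}}

\begin{document}

\begin{center}
\textbf{\LARGE A polar decomposition proof of large deviations\\[4pt] for random multidimensional projections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
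Kim, Liao and Ramanan showed that the large deviations of the Euclidean norm of a random vector in $\R^n$ determine those of its projection onto a uniformly random $k_n$-frame, whether $k_n$ is constant, sublinear or linear in $n$. They use a different argument in each regime. In the linear regime they rely on an infinite-dimensional Cram\'er theorem and an approximate contraction principle. We give one short proof for all three regimes. The projection is a product of three independent factors: the length of the vector, the square root of a beta variable, and a uniform direction in $\R^{k_n}$. The beta variable is handled by a one-dimensional estimate. Deleting two coordinates of the direction leaves a uniform point in a ball, whose empirical measure is handled by the upper bound in Sanov's theorem and the law of large numbers. The large deviation principles for norms of the projections follow as corollaries.
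\end{abstract}

\noindent\textbf{Subject Classification (MSC 2020)}: 60F10; 52A23; 46B06

\section{Introduction}

\subsection{Motivation and context}

When the length of a high-dimensional random vector is concentrated, its typical low-dimensional marginals are nearly Gaussian \cite{ABP,Kla}. The tails of these marginals retain more information. Their study through large deviation principles (LDPs) began with one-dimensional projections of $\ell_p^n$ balls \cite{GKR}, and is surveyed in \cite{Pro}.

Kim, Liao and Ramanan \cite{KLR} found the general annealed result. They assume only an LDP for the scaled Euclidean norm, which is the basis of their asymptotic thin shell condition. From it they deduce an LDP for the projection itself when its dimension $k_n$ is fixed, and for the empirical measure of its coordinates when $k_n\to\infty$. The purpose of this article is to give a simpler proof of that result.

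The main obstacle is the second moment. A uniform direction is a Gaussian vector divided by its length. That length is not a continuous function of the empirical measure in the weak topology, or in the $q$-Wasserstein topology for $q<2$. Hence Sanov's theorem cannot simply be contracted. The remedy in \cite{KLR} is to prove a joint LDP for Gaussian empirical measures and their second moment. The proof below needs no such joint LDP.

\subsection{Contributions and outline of the paper}

We prove the three main theorems of \cite{KLR}, numbered 2.7, 2.9 and 2.15 there, with no additional hypotheses and in the same topologies. The argument has three parts.

\begin{enumerate}
\item \emph{Polar decomposition in the target space (Lemmas \ref{lem-polar} and \ref{lem-beta}).} The projection is distributed as $\|X^{(n)}\|_2\sqrt{B_n}\,\theta^{(k_n)}$, with $B_n$ a beta variable and $\theta^{(k_n)}$ a uniform direction. The ratio $k_n/n$ matters only for the scalar $B_n$, and one estimate covers every scaling of $B_n$ that is needed.

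\item \emph{From the sphere to the ball (Lemma \ref{lem-sphere}).} Deleting two coordinates of $\theta^{(k)}$ changes its scaled empirical measure by a deterministically small amount, and leaves a uniform point in a ball. The constraint on the second moment becomes an inequality, and the LDP becomes a pair of elementary volume bounds. All of this takes place in one compact set of measures, so exponential tightness never has to be checked.

\item \emph{A cancellation (Proposition \ref{prop-main}).} When the beta and spherical rate functions are added, two logarithms cancel and a monotone function remains. This gives the sublinear and linear rate functions in the same line.
\end{enumerate}

Section \ref{sec-main} states the results, including the LDPs for norms. A few boundary values of the rate functions printed in \cite{KLR} need correction, as the examples in Section \ref{sec-ex} show. Section \ref{sec-proof} proves the main theorems, and Section \ref{sec-norm} treats the norms.

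\subsection{Summary of prior work}

The proof in \cite{KLR} first splits off the factor $\|X^{(n)}\|_2$ by rotational invariance and later restores it by contraction, rescaling when the speeds differ. We keep these steps and replace the analysis in between. There, the constant regime uses \cite[Theorem 3.4]{BGLR} and the G\"artner--Ellis theorem. The sublinear regime uses an exponential equivalence with a Gaussian sample. The linear regime uses Cram\'er's theorem in a space of measures and the approximate contraction principle of \cite{BDG} to obtain a joint LDP for two empirical measures and a second moment. Two of these three variables are then removed by optimization. Each growing regime also has its own exponential tightness argument.

The statements of our lemmas are largely known. The LDP for the empirical measure of a point on the sphere is due to Ben Arous, Dembo and Guionnet \cite[Theorem 6.6]{BDG}. Kim and Ramanan \cite{KR} extended it to $\ell_p^n$ spheres and Wasserstein topologies, again through an infinite-dimensional Cram\'er theorem. We follow them in using the compactness of a set of measures with bounded second moment. For balls, Fr\"uhwirth and Prochno \cite{FP} use an abstract G\"artner--Ellis theorem. Our volume bounds follow the classical pattern of a change of measure and a typical set, which Matzberger and Prochno \cite{MP} recently used for Lorentz balls, together with the same small dilation. That a sphere projects to the uniform measure on a ball of two fewer coordinates goes back to Archimedes in $\R^3$; see \cite{BGMN} for generalizations. The beta tail bound and its proof are those of Dasgupta and Gupta \cite{DG}, and the beta LDP at speed $n$ is \cite[Lemma 4.2]{APT}.

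The closest precedents for Proposition \ref{prop-main} are the papers of Kabluchko, Prochno and Th\"ale \cite{KPT} and of Kaufmann and Th\"ale \cite{KT}. They combine an LDP on a sphere with an independent beta-type radius to obtain LDPs for distributions on balls. What we add is the use of this decomposition at every speed, which merges the regimes, and the passage in the opposite direction, from ball to sphere, which makes the spherical LDP elementary. None of the results cited in this subsection is assumed below.

\subsection{Basic definitions and background results}

Let $\R_+=[0,\infty)$, and write $a_n\ll b_n$ if $a_n/b_n\to0$. A \emph{speed} is a positive sequence tending to infinity. A \emph{good rate function} (GRF) is a $[0,\infty]$-valued function with compact sublevel sets. Random elements $\xi_n$ of a Polish space satisfy an LDP at speed $a_n$ with GRF $I$ if, for all closed $F$ and open $G$,
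\[
\limsup_n \frac1{a_n}\log\PP(\xi_n\in F)\le-\inf_F I,\qquad
\liminf_n \frac1{a_n}\log\PP(\xi_n\in G)\ge-\inf_G I .
\]
We write $\chi_m$ for the function equal to $0$ at $m$ and to $\infty$ elsewhere.

For a probability measure $\nu$ on $\R$, put $M_q(\nu)=\int|x|^q\,d\nu$. For $q\ge1$, the space $\cP_q(\R)=\{M_q<\infty\}$ carries the $q$-Wasserstein topology. It is Polish, and convergence in it means weak convergence together with convergence of $M_q$. For $y\in\R^d$, put $L(y)=\frac1d\sum_{i=1}^d\delta_{y_i}$. For $c\ge0$, let $D_c\nu$ be the image of $\nu$ under $x\mapsto cx$. The map $(c,\nu)\mapsto D_c\nu$ is continuous from $\R_+\times\cP_q(\R)$ to $\cP_q(\R)$, by Slutsky's theorem and the identity $M_q(D_c\nu)=c^qM_q(\nu)$. The set
\[
K=\{\nu: M_2(\nu)\le1\}
\]
is tight and weakly closed, hence weakly compact. For $q<2$ the function $|x|^q$ is uniformly integrable over $K$, so the weak and $q$-Wasserstein topologies agree on $K$.

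Let $\gamma_c$ be the centered Gaussian law of variance $c^2$, with $\gamma_0=\delta_0$, and let $H(\cdot|\cdot)$ denote relative entropy. When $M_2(\nu)<\infty$, let $h(\nu)=-\int f\log f\,dx\in[-\infty,\infty)$ if $\nu$ has a density $f$, and $h(\nu)=-\infty$ otherwise. For $c>0$,
\begin{equation}\label{eq-ent}
H(\nu|\gamma_c)=-h(\nu)+\tfrac12\log(2\pi c^2)+\frac{M_2(\nu)}{2c^2},
\qquad h(D_c\nu)=h(\nu)+\log c .
\end{equation}
When $M_2(\nu)=\infty$, we have $H(\nu|\gamma_c)=\infty$. Put $h_*=h(\gamma_1)=\frac12\log(2\pi e)$.

We use the following textbook facts.

\begin{itemize}
\item[(F1)] \emph{Products and contraction} \cite[Theorem 4.2.1, Exercises 4.1.10 and 4.2.7]{DZ}. Let $\xi_n$ and $\eta_n$ be independent and satisfy LDPs at the same speed with GRFs $I$ and $J$. If $\Phi$ is a continuous map into a Polish space, then $\Phi(\xi_n,\eta_n)$ satisfies an LDP at that speed with GRF $z\mapsto\inf\{I(x)+J(y):\Phi(x,y)=z\}$.

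\item[(F2)] \emph{Change of speed.} Suppose an LDP holds at speed $a_n$ with GRF $I$. If $a_n/b_n\to r\in(0,\infty)$, it holds at speed $b_n$ with GRF $rI$. If $I$ has a unique zero $m$, it holds at every speed $b_n\ll a_n$ with GRF $\chi_m$, because $I$ has a positive infimum on each closed set not containing $m$.

\item[(F3)] \emph{Small perturbations} \cite[Theorem 4.2.13]{DZ}. An LDP with a GRF passes from $\xi_n$ to $\xi_n'$ if the distance between them is bounded by a deterministic sequence tending to $0$.

\item[(F4)] \emph{Sanov's upper bound} \cite[Section 6.2]{DZ}. For $\sigma>0$, the function $H(\cdot|\gamma_\sigma)$ is nonnegative, is weakly lower semicontinuous, and vanishes only at $\gamma_\sigma$. For weakly closed $F$,
\[
\limsup_{d\to\infty}\tfrac1d\log\gamma_\sigma^{\otimes d}\{y:L(y)\in F\}\le-\inf_F H(\cdot|\gamma_\sigma).
\]
\end{itemize}

For GRFs $J$ and $g$ on $\R_+$, define
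\[
(J\diamond g)(x)=\inf\{J(r)+g(t):r,t\ge0,\ rt=x\}.
\]
By (F1), this is the GRF of a product of independent scalars. It equals $\inf_{c>0}\{J(x/c)+g(c)\}$ for $x>0$, and $\min\{J(0),g(0)\}$ for $x=0$.

\section{Main results}\label{sec-main}

\subsection{Projection regimes and assumptions}

Let $X^{(n)}$ be a random vector in $\R^n$, and let $1\le k_n\le n$. Let $\mathbf A_{n,k_n}$ be independent of $X^{(n)}$ and Haar distributed on the $n\times k_n$ matrices with orthonormal columns. Put
\[
Z_n=\mathbf A_{n,k_n}^TX^{(n)},\qquad L^n=L(Z_n),\qquad R_n=\|X^{(n)}\|_2/\sqrt n .
\]
The regime is \emph{constant} if $k_n\equiv k$, \emph{sublinear} if $1\ll k_n\ll n$, and \emph{linear} if $k_n/n\to\lambda\in(0,1]$. The following assumptions are those of \cite{KLR}. The last one is used only for norms.

\begin{assumption}\label{assA}
$R_n$ satisfies an LDP in $\R_+$ at speed $s_n$ with GRF $J_X$. The case $s_n=n$ is called Assumption A*.
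\end{assumption}

\begin{assumption}\label{assB}
For a speed $s_n\ll n$, the sequence $\sqrt{s_n/n}\,R_n$ satisfies an LDP at speed $s_n$ with GRF $J_X$.
\end{assumption}

\begin{assumption}\label{assC}
For a speed $s_n\ll n$ with $s_n/k_n\to r\in[0,\infty]$, the sequence $\sqrt{v_n/n}\,R_n$ satisfies an LDP at speed $s_n$ with GRF $J_X$. Here $v_n=k_n$ if $r<\infty$, and $v_n=s_n$ if $r=\infty$.
\end{assumption}

The rate functions are built from the following functions on $\R_+$, each equal to $\infty$ outside the range indicated:
\[
\varphi_0(t)=\tfrac12t^2,\qquad \varphi_1(t)=-\tfrac12\log(1-t^2)\quad(t<1),
\]
\[
\psi_\lambda(u)=
\begin{cases}
\frac12(u-1), & \lambda=0,\\[2pt]
\frac{1-\lambda}{2\lambda}\log\frac{1-\lambda}{1-\lambda u}\quad(u<1/\lambda), & 0<\lambda<1,\\[2pt]
0\quad(u\le1), & \lambda=1.
\end{cases}
\]
Each $\psi_\lambda$ is nondecreasing. For $\lambda\in[0,1]$, define
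\begin{equation}\label{eq-I}
g_\lambda(t)=\psi_\lambda(t^2)-\log t,\qquad
I_\lambda(\nu)=\psi_\lambda(M_2(\nu))+h_*-h(\nu),
\end{equation}
with $g_\lambda(0)=\infty$, and with $I_\lambda(\nu)=\infty$ if $M_2(\nu)=\infty$. By \eqref{eq-ent}, $I_0=H(\cdot|\gamma_1)$. For $\lambda>0$, the function $\lambda I_\lambda$ is the one denoted $\mathcal H_\lambda$ in \cite{KLR}.

\subsection{Results in the constant regime}

\begin{theorem}[constant]\label{th-con}
Let $k_n\equiv k$, and suppose Assumption A* or Assumption \ref{assB} holds. Then $n^{-1/2}Z_n$ satisfies an LDP in $\R^k$ at speed $s_n$. Its GRF $\II$ vanishes at $0$, and for $x\ne0$,
\[
\II(x)=
\begin{cases}
\inf_{0<c<1}\bigl\{J_X(\|x\|_2/c)-\frac12\log(1-c^2)\bigr\} & \text{under Assumption A*},\\[3pt]
\inf_{c>0}\bigl\{J_X(\|x\|_2/c)+\frac12c^2\bigr\} & \text{under Assumption \ref{assB}}.
\end{cases}
\]
\end{theorem}

By contraction, for every $q\in(0,\infty)$ the sequence $n^{-1/2}\|Z_n\|_q$ then satisfies an LDP at speed $s_n$ with GRF $x\mapsto\inf\{\II(z):\|z\|_q=x\}$.

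\subsection{Results in the sublinear regime}

\begin{theorem}[sublinear]\label{th-sub}
Let $1\ll k_n\ll n$ and $q\in[1,2)$, and suppose Assumption \ref{assA} holds. Then $L^n$ satisfies an LDP in $\cP_q(\R)$, with speed and GRF $\II$ as follows.
\begin{enumerate}
\item If $s_n\gg k_n$ and $J_X$ has a unique zero $m>0$, the speed is $k_n$ and $\II(\mu)=H(\mu|\gamma_m)$.
\item If $s_n=k_n$, the speed is $k_n$ and $\II(\mu)=\inf_{c\ge0}\{H(\mu|\gamma_c)+J_X(c)\}$.
\item If $s_n\ll k_n$, the speed is $s_n$, $\II(\gamma_c)=J_X(c)$ for $c\ge0$, and $\II=\infty$ at all other measures.
\end{enumerate}
\end{theorem}

\subsection{Results in the linear regime}

\begin{theorem}[linear]\label{th-lin}
Let $k_n/n\to\lambda\in(0,1]$ and $q\in[1,2)$, and suppose Assumption \ref{assA} holds. Then $L^n$ satisfies an LDP in $\cP_q(\R)$ at speed $s_n$, with GRF $\II$ as follows.
\begin{enumerate}
\item If $s_n=n$, then for $0<M_2(\mu)<\infty$,
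\begin{equation}\label{eq-lin}
\II(\mu)=\inf_{c\ge\sqrt{\lambda M_2(\mu)}}
\Bigl\{J_X(c)+\lambda\log c+\frac{1-\lambda}2\log\frac{1-\lambda}{1-\lambda M_2(\mu)/c^2}\Bigr\}
+\lambda\bigl(h_*-h(\mu)\bigr).
\end{equation}
The last term in braces is read as $0$ if $\lambda=1$, and as $\infty$ at the left endpoint if $\lambda<1$. Moreover, $\II(\delta_0)=J_X(0)$, and $\II(\mu)=\infty$ if $M_2(\mu)=\infty$.
\item If $s_n\ll n$, then $\II(\gamma_c)=J_X(c)$ for $c\ge0$, and $\II=\infty$ at all other measures.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-bdry}
These formulas agree with those of \cite{KLR} apart from three boundary cases: the value at $x=0$ in Theorem \ref{th-con}, the value at $\delta_0$ in Theorems \ref{th-sub} and \ref{th-lin}, and the inclusion of the endpoint in \eqref{eq-lin}, which matters only for $\lambda=1$. Section \ref{sec-ex} shows that each change is necessary.
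\end{remark}

\subsection{Results for norms of the projections}

The next two statements correspond to Theorems 2.11, 2.12 and 2.16 of \cite{KLR}.

\begin{corollary}\label{cor-euc}
Let $1\ll k_n\ll n$. Then $n^{-1/2}\|Z_n\|_2$ satisfies an LDP in $\R_+$
\begin{enumerate}
\item at speed $n$ with GRF $J_X\diamond\varphi_1$, under Assumption A*;
\item at speed $s_n$ with GRF $J_X$, under Assumption \ref{assC} with $r=0$;
\item at speed $k_n$ with GRF $(rJ_X)\diamond g_0$, under Assumption \ref{assC} with $0<r<\infty$;
\item at speed $s_n$ with GRF $J_X\diamond\varphi_0$, under Assumption \ref{assC} with $r=\infty$.
\end{enumerate}
\end{corollary}

In case 3, \cite{KLR} has an extra factor $\sqrt r$ in the argument of $J_X$. It does not arise with the normalization of Assumption \ref{assC}, and it makes no difference in the case $r=1$ that is applied there.

Let $\Lambda_q(u)=\log\int e^{u|x|^q}\,d\gamma_1$, let $\Lambda_q^*$ be its Legendre transform, and put $\mathcal M_q=M_q(\gamma_1)$.

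\begin{corollary}\label{cor-q}
Let $q\in[1,2]$. If $q=2$, suppose that $k_n<n$ for all large $n$. The following LDPs hold in $\R_+$, at the speeds given in the respective theorems.
\begin{enumerate}
\item In the three cases of Theorem \ref{th-sub}, the GRF of $k_n^{-1/q}\|Z_n\|_q$ at $x$ is, respectively,
\[
\Lambda_q^*(x^q/m^q),\qquad
\inf\{J_X(c)+\Lambda_q^*(t^q):c,t\ge0,\ ct=x\},\qquad
J_X\bigl(x/\mathcal M_q^{1/q}\bigr).
\]
\item In the two cases of Theorem \ref{th-lin}, the GRF of $n^{-1/q}\|Z_n\|_q$ at $x$ is, respectively,
\[
\inf\{J_X(c)+\lambda I_\lambda(\nu):c\ge0,\ \nu\in\cP_2(\R),\ \lambda c^qM_q(\nu)=x^q\},\qquad
J_X\bigl(x/(\lambda\mathcal M_q)^{1/q}\bigr).
\]
\end{enumerate}
\end{corollary}

\section{Examples satisfying the main assumptions}\label{sec-ex}

For product measures, $\ell_p^n$ balls, Orlicz balls and Gibbs measures, we refer to \cite[Section 3]{KLR}. The two examples here serve only to justify the boundary cases in the statements above.

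\begin{example}\label{ex-sphere}
Let $X^{(n)}$ be uniform on the sphere of radius $\sqrt n$, so that Assumption A* holds with $J_X=\chi_1$. For constant $k$ we have $n^{-1/2}Z_n\to0$ in probability, so $\II(0)=0$. The infimum over $0<c<1$ would instead give $J_X(0)=\infty$. For $\lambda=1$ we have $L^n\to\gamma_1$ in probability, so $\II(\gamma_1)=0$. Omitting the endpoint in \eqref{eq-lin} would give $\infty$. Finally, if $k_n=n$, then $n^{-1/2}\|Z_n\|_2=1$, while the formula in Corollary \ref{cor-q} for $q=2$ gives $-\log x$ on $(0,1]$. This explains the condition $k_n<n$ there.
\end{example}

\begin{example}
Let $X^{(n)}=0$ with probability $e^{-s_n}$, and let it be as in Example \ref{ex-sphere} otherwise. Assumption \ref{assA} holds with $J_X(1)=0$, $J_X(0)=1$ and $J_X=\infty$ elsewhere. Since $\PP(L^n=\delta_0)\ge e^{-s_n}$, any rate function at speed $s_n$ is at most $1$ at $\delta_0$. An infimum restricted to $c>0$ would give $\infty$.
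\end{example}

\section{Proofs of LDPs for the random projections}\label{sec-proof}

\subsection{The polar decomposition}

Let $\theta^{(k)}$ be uniform on the unit sphere of $\R^k$. Let $B_n$ have the $\mathrm{Beta}(\frac{k_n}2,\frac{n-k_n}2)$ law if $k_n<n$, and put $B_n=1$ if $k_n=n$. We take $X^{(n)}$, $B_n$ and $\theta^{(k_n)}$ to be independent.

\begin{lemma}\label{lem-polar}
We have $Z_n\eqd\|X^{(n)}\|_2\sqrt{B_n}\,\theta^{(k_n)}$. Moreover, the first $d$ coordinates of $\theta^{(d+2)}$ are uniformly distributed in the unit ball of $\R^d$.
\end{lemma}

\begin{proof}
Write $k=k_n$. Let $\zeta$ be a standard Gaussian vector in $\R^n$, and let $\zeta'$ consist of its first $k$ coordinates. Realize $\mathbf A_{n,k}$ as the first $k$ columns of a Haar orthogonal matrix. For a unit vector $x$, the vector $\mathbf A_{n,k}^Tx$ is then distributed as the first $k$ coordinates of $\theta^{(n)}$, that is, as
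\[
\frac{\zeta'}{\|\zeta\|_2}=\frac{\|\zeta'\|_2}{\|\zeta\|_2}\cdot\frac{\zeta'}{\|\zeta'\|_2}\eqd\sqrt{B_n}\,\theta^{(k)} .
\]
The two factors are independent because the direction of $\zeta'$, its length, and the remaining coordinates of $\zeta$ are independent. Conditioning on $X^{(n)}$ gives the first claim. For $(n,k)=(d+2,d)$ we have $\PP(\sqrt{B_n}\le r)=r^d$ on $[0,1]$, which gives the second.
\end{proof}

\subsection{The beta factor}

\begin{lemma}\label{lem-beta}
Suppose $k_n<n$ for all large $n$, and let $v_n$ be a speed. Then $T_n=\sqrt{nB_n/v_n}$ satisfies an LDP in $\R_+$ at speed $v_n$ with GRF $g$, where
\begin{itemize}
\item[(a)] $g=g_\lambda$ if $v_n=k_n$ and $k_n/n\to\lambda\in[0,1]$;
\item[(b)] $g=\varphi_\beta$ if $k_n\ll v_n$ and $v_n/n\to\beta\in\{0,1\}$.
\end{itemize}
In case (a), the only zero of $g$ is $1$.
\end{lemma}

\begin{proof}
We drop the index $n$. Put $a=k/2$, $a'=(n-k)/2$, $p=k/n$, and
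\[
Q(b)=\Bigl(\frac bp\Bigr)^{a}\Bigl(\frac{1-b}{1-p}\Bigr)^{a'},\qquad 0<b<1 .
\]
This one function bounds the tails of $B$ from above and its density from below.

For the tails, write $B=\xi/(\xi+\eta)$ with independent $\xi\sim\chi^2_k$ and $\eta\sim\chi^2_{n-k}$, and set $u=(b-p)/(b(1-b))$. Consider the event $\{B\ge b\}$ if $b\ge p$, and the event $\{B\le b\}$ if $b\le p$. Either event implies $u((1-b)\xi-b\eta)\ge0$. By Markov's inequality, its probability is at most
\begin{equation}\label{eq-tail}
\E\, e^{u((1-b)\xi-b\eta)/2}=(1-u(1-b))^{-a}(1+ub)^{-a'}=Q(b).
\end{equation}

The density of $B$ is
\begin{equation}\label{eq-dens}
\frac{\kappa\,Q(b)}{b(1-b)}\ge\frac{c_0\,Q(b)}b,
\qquad\text{where }\kappa=\frac{\Gamma(a+a')}{\Gamma(a)\Gamma(a')}\,p^a(1-p)^{a'}
\end{equation}
and $c_0>0$ is an absolute constant. Indeed, by Stirling's formula $\Gamma(x)$ is comparable to $x^{x-1/2}e^{-x}$ on $[\frac12,\infty)$, so $\kappa$ is comparable to $\sqrt{aa'/(a+a')}\ge\frac12$.

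Let $t_0=\lim\sqrt{k/v}\in\{0,1\}$ and $\tau=\lim\sqrt{n/v}\in[1,\infty]$. In both cases, locally uniformly for $t\in(0,\tau)$,
\begin{equation}\label{eq-lim}
-\frac1v\log Q\Bigl(\frac{vt^2}n\Bigr)
=\frac k{2v}\log\frac k{vt^2}+\frac{n-k}{2v}\log\frac{1-k/n}{1-vt^2/n}\longrightarrow g(t).
\end{equation}
With $g(\infty)=\infty$, the function $g$ is continuous from $[0,\tau]$ to $[0,\infty]$ and infinite beyond $\tau$. It vanishes at $t_0$, decreases strictly on $[0,t_0]$, and increases strictly on $[t_0,\tau]$. In case (a) this is seen from $g_\lambda'(t)=(t^2-1)/(t(1-\lambda t^2))$. Thus $g$ is a GRF whose only zero is $t_0$.

By \eqref{eq-dens}, the density of $T$ is at least $2c_0Q(vt^2/n)/t$. Together with \eqref{eq-lim}, this gives the lower bound for neighborhoods of any point of $(0,\tau)$. Continuity of $g$ extends it to the endpoints.

By \eqref{eq-tail} and \eqref{eq-lim}, we have $\limsup v^{-1}\log\PP(T\ge t)\le-g(t)$ for $t_0<t<\tau$, and the same bound for $\PP(T\le t)$ when $0<t<t_0$. Continuity extends these bounds to $t=\tau>t_0$ and to $t=0<t_0$. For $t>\tau$, the event $\{T\ge t\}$ is eventually empty. A closed set not containing $t_0$ is covered by at most two such tails whose endpoints lie in the set. This proves the upper bound, which is trivial for sets containing $t_0$.
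\end{proof}

\subsection{The spherical factor}

\begin{lemma}\label{lem-sphere}
Let $q\in[1,2)$. The measures $\rho_k=L(\sqrt k\,\theta^{(k)})$ satisfy an LDP in $\cP_q(\R)$ at speed $k$. The GRF is $I_1$, which equals $h_*-h$ on $K$ and $\infty$ off $K$.
\end{lemma}

\begin{proof}
Since $\rho_k\in K$, it suffices to prove the LDP in the compact space $K$ with the weak topology. For $\sigma>0$, put $a_\sigma=\frac12\log(2\pi\sigma^2)+\frac1{2\sigma^2}$. By \eqref{eq-ent},
\begin{equation}\label{eq-sand}
h\le a_\sigma-H(\cdot|\gamma_\sigma)\le h+\frac1{2\sigma^2}\qquad\text{on }K .
\end{equation}
So $h$ is an infimum of upper semicontinuous functions on $K$, and $h\le a_1=h_*$. Hence $h_*-h$ is a GRF on $K$.

\emph{Step 1: reduction to the ball.} Let $d=k-2$ and $U=\sqrt d\,(\theta^{(k)}_1,\dots,\theta^{(k)}_d)$. By Lemma \ref{lem-polar}, $U$ is uniform in the ball $\{y\in\R^d:L(y)\in K\}$. We obtain $\rho_k$ from $L(U)$ by dilating by $\sqrt{k/d}$ and adding two points. As $M_1(L(U))\le1$, every $1$-Lipschitz function $\phi$ with $|\phi|\le1$ satisfies
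\[
\Bigl|\int\phi\,d\rho_k-\int\phi\,dL(U)\Bigr|\le\Bigl(\sqrt{k/d}-1\Bigr)+\frac4k\longrightarrow0 .
\]
By (F3) for the bounded-Lipschitz metric, and (F2), it is enough to prove the LDP for $L(U)$ at speed $d$.

For Borel $E\subset K$, let $V_d(E)$ be the volume of $\{y\in\R^d:L(y)\in E\}$. Then $\PP(L(U)\in E)=V_d(E)/V_d(K)$, and $V_d(K)=(\pi d)^{d/2}/\Gamma(\frac d2+1)=e^{dh_*+o(d)}$. It remains to show that, for $F$ closed and $G$ open in $K$,
\[
\limsup_d\tfrac1d\log V_d(F)\le\sup_Fh,\qquad
\liminf_d\tfrac1d\log V_d(G)\ge\sup_Gh .
\]

\emph{Step 2: upper bound.} On the ball, the density of $\gamma_\sigma^{\otimes d}$ is at least $e^{-da_\sigma}$. By (F4) and \eqref{eq-sand},
\[
\limsup_d\tfrac1d\log V_d(F)\le a_\sigma-\inf_FH(\cdot|\gamma_\sigma)\le\sup_Fh+\frac1{2\sigma^2}.
\]
Now let $\sigma\to\infty$.

\emph{Step 3: lower bound.} Take $\nu\in G$ with $h(\nu)>-\infty$. We may assume $M_2(\nu)<1$, since $D_c\nu\in G$ for $c<1$ close to $1$, and $h(D_c\nu)\to h(\nu)$ as $c\uparrow1$. Let $f$ be the density of $\nu$, let $\varepsilon>0$, and set
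\[
W_d=\Bigl\{y\in\R^d:L(y)\in G,\ \prod_{i=1}^df(y_i)\le e^{-d(h(\nu)-\varepsilon)}\Bigr\}.
\]
For an i.i.d.\ sample from $\nu$, the law of large numbers gives $L(y)\to\nu$ weakly, $M_2(L(y))\to M_2(\nu)<1$, and $\frac1d\sum_i\log f(y_i)\to-h(\nu)$. Hence $\nu^{\otimes d}(W_d)\to1$. Since $V_d(G)\ge e^{d(h(\nu)-\varepsilon)}\nu^{\otimes d}(W_d)$, the lower bound follows.
\end{proof}

\begin{remark}
Although $M_2(\rho_k)=1$, the rate function is finite at many measures with $M_2<1$. The two deleted coordinates carry the missing second moment. This is why the law of large numbers suffices in Step 3.
\end{remark}

\subsection{Proof of the LDP in the constant regime}

\begin{proof}[Proof of Theorem \ref{th-con}]
By Lemma \ref{lem-polar}, for any speed $v_n$,
\begin{equation}\label{eq-split}
n^{-1/2}Z_n\eqd\bigl(\sqrt{v_n/n}\,R_n\bigr)\cdot\sqrt{nB_n/v_n}\cdot\theta^{(k_n)} .
\end{equation}
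Take $v_n=s_n$. At this speed the first factor has GRF $J_X$ by assumption. By Lemma \ref{lem-beta}(b), the second has GRF $\varphi_\beta$, with $\beta=1$ under Assumption A* and $\beta=0$ under Assumption \ref{assB}. The third has a fixed law of full support on a compact sphere, so it satisfies an LDP there with GRF $0$. By (F1), the product satisfies an LDP with GRF $x\mapsto(J_X\diamond\varphi_\beta)(\|x\|_2)$, which is the stated function.
\end{proof}

\subsection{Proof of the empirical measure LDPs in the sublinear and linear regimes}

Let $k_n\to\infty$ with $k_n/n\to\lambda\in[0,1]$. Put $T_n=\sqrt{nB_n/k_n}$ and $\hat\mu_n=D_{T_n}\rho_{k_n}$. By Lemma \ref{lem-polar},
\begin{equation}\label{eq-rep}
L^n\eqd D_{R_n}\hat\mu_n,\qquad\text{with $R_n$ and $\hat\mu_n$ independent.}
\end{equation}

\begin{proposition}\label{prop-main}
For $q\in[1,2)$, the sequence $\hat\mu_n$ satisfies an LDP in $\cP_q(\R)$ at speed $k_n$ with GRF $I_\lambda$. The only zero of $I_\lambda$ is $\gamma_1$.
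\end{proposition}

\begin{proof}
Suppose first that $k_n<n$ for all large $n$. By Lemmas \ref{lem-beta}(a) and \ref{lem-sphere}, (F1), and the fact that $g_\lambda(0)=\infty$, the LDP holds with GRF
\[
\nu\mapsto\inf_{t>0}\{g_\lambda(t)+I_1(D_{1/t}\nu)\}.
\]
Like $I_\lambda(\nu)$, this is infinite if $M_2(\nu)\in\{0,\infty\}$. Otherwise it equals
\[
\inf_{t\ge\sqrt{M_2(\nu)}}\bigl\{\psi_\lambda(t^2)-\log t+h_*-h(\nu)+\log t\bigr\}=I_\lambda(\nu),
\]
because the logarithms cancel and $\psi_\lambda$ is nondecreasing.

If $k_n=n$ infinitely often, then $\lambda=1$. Along those indices $\hat\mu_n=\rho_n$, so Lemma \ref{lem-sphere} gives the same LDP directly. The argument above applies along the remaining indices, and so the LDP holds for the whole sequence.

Finally, \eqref{eq-ent} and \eqref{eq-I} give
\begin{equation}\label{eq-dec}
I_\lambda(\nu)=g_\lambda(t)+H(\nu|\gamma_t)\qquad\text{when }t=\sqrt{M_2(\nu)}\in(0,\infty).
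\end{equation}
This vanishes only if $t=1$ and $\nu=\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-sub} and \ref{th-lin}]
By Assumption \ref{assA}, Proposition \ref{prop-main} and (F2), the sequences $R_n$ and $\hat\mu_n$ satisfy LDPs at a common speed, with GRFs $J$ and $I$ as follows.
\begin{center}
\begin{tabular}{lccc}
case & speed & $J$ & $I$\\ \hline
Theorem \ref{th-sub}(1) & $k_n$ & $\chi_m$ & $I_0$\\
Theorem \ref{th-sub}(2) & $k_n$ & $J_X$ & $I_0$\\
Theorem \ref{th-lin}(1) & $n$ & $J_X$ & $\lambda I_\lambda$\\
Theorems \ref{th-sub}(3) and \ref{th-lin}(2) & $s_n$ & $J_X$ & $\chi_{\gamma_1}$
\end{tabular}
\end{center}
By \eqref{eq-rep} and (F1), $L^n$ satisfies an LDP at that speed with GRF
\[
\II(\mu)=\inf\{J(c)+I(\nu):c\ge0,\ D_c\nu=\mu\}.
\]
Since $I(\delta_0)=\infty$ and $\inf I=0$, we get $\II(\delta_0)=J(0)$. For $\mu\ne\delta_0$ we get $\II(\mu)=\inf_{c>0}\{J(c)+I(D_{1/c}\mu)\}$, which is infinite if $M_2(\mu)=\infty$. The stated formulas now follow from
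\[
I_0(D_{1/c}\mu)=H(\mu|\gamma_c),\qquad
I_\lambda(D_{1/c}\mu)=\psi_\lambda\bigl(M_2(\mu)/c^2\bigr)+\log c+h_*-h(\mu),
\]
and from the fact that $D_{1/c}\mu=\gamma_1$ exactly when $\mu=\gamma_c$.
\end{proof}

\section{Proofs of the norm LDPs}\label{sec-norm}

\begin{proof}[Proof of Corollary \ref{cor-euc}]
Take Euclidean norms in \eqref{eq-split}, with $v_n=n$ in case 1 and with $v_n$ from Assumption \ref{assC} otherwise. By Lemma \ref{lem-beta} and (F2), at the stated speeds the two scalar factors have GRFs $(J_X,\varphi_1)$, $(J_X,\chi_1)$, $(rJ_X,g_0)$ and $(J_X,\varphi_0)$, respectively. Now apply (F1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-q}]
Let $J$ and $I$ be as in the table above. We claim that $k_n^{-1/q}\|Z_n\|_q=M_q(L^n)^{1/q}$ satisfies an LDP with GRF $J\diamond G_q$, where
\[
G_q(t)=\inf\{I(\nu):M_q(\nu)=t^q\}.
\]
By \eqref{eq-rep} and (F1), it suffices to show that $M_q(\hat\mu_n)^{1/q}$ satisfies an LDP with GRF $G_q$. For $q<2$ this is a contraction, since $M_q$ is continuous on $\cP_q(\R)$. For $q=2$ we have $M_2(\hat\mu_n)^{1/2}=T_n$. By Lemma \ref{lem-beta}(a) and (F2), the GRF of $T_n$ is $g_0$, $\lambda g_\lambda$ or $\chi_1$, according as $I$ is $I_0$, $\lambda I_\lambda$ or $\chi_{\gamma_1}$. In the first two cases this equals $G_2$ by \eqref{eq-dec}, and in the last case by definition. This proves the claim.

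If $I=\chi_{\gamma_1}$, then $G_q=\chi_{\mathcal M_q^{1/q}}$. If $I=I_0$, then $G_q(t)=\Lambda_q^*(t^q)$, by the usual tilting argument. Indeed, both sides are infinite at $t=0$. For $t>0$, choose $u$ with $\Lambda_q'(u)=t^q$, which is possible because $\Lambda_q'$ has range $(0,\infty)$. Let $d\nu_u=e^{u|x|^q-\Lambda_q(u)}\,d\gamma_1$. Then $M_q(\nu_u)=t^q$, and every $\nu$ with $M_q(\nu)=t^q$ satisfies
\[
H(\nu|\gamma_1)=H(\nu|\nu_u)+ut^q-\Lambda_q(u)=H(\nu|\nu_u)+\Lambda_q^*(t^q).
\]
This proves part 1. For part 2, multiply by the deterministic factor $(k_n/n)^{1/q}$, which satisfies an LDP at every speed with GRF $\chi_{\lambda^{1/q}}$, and apply (F1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} D.~Alonso-Guti\'errez, J.~Prochno and C.~Th\"ale, \emph{Large deviations for high-dimensional random projections of $\ell_p^n$-balls}, Adv. in Appl. Math. \textbf{99} (2018), 1--35.

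\bibitem{ABP} M.~Anttila, K.~Ball and I.~Perissinaki, \emph{The central limit problem for convex bodies}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4723--4735.

\bibitem{BGLR} F.~Barthe, F.~Gamboa, L.~Lozada-Chang and A.~Rouault, \emph{Generalized Dirichlet distributions on the ball and moments}, ALEA \textbf{7} (2010), 319--340.

\bibitem{BGMN} F.~Barthe, O.~Gu\'edon, S.~Mendelson and A.~Naor, \emph{A probabilistic approach to the geometry of the $\ell_p^n$-ball}, Ann. Probab. \textbf{33} (2005), 480--513.

\bibitem{BDG} G.~Ben Arous, A.~Dembo and A.~Guionnet, \emph{Aging of spherical spin glasses}, Probab. Theory Related Fields \textbf{120} (2001), 1--67.

\bibitem{DG} S.~Dasgupta and A.~Gupta, \emph{An elementary proof of a theorem of Johnson and Lindenstrauss}, Random Structures Algorithms \textbf{22} (2003), 60--65.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

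\bibitem{FP} L.~Fr\"uhwirth and J.~Prochno, \emph{Sanov-type large deviations and conditional limit theorems for high-dimensional Orlicz balls}, arXiv:2111.04691.

\bibitem{GKR} N.~Gantert, S.~S.~Kim and K.~Ramanan, \emph{Large deviations for random projections of $\ell^p$ balls}, Ann. Probab. \textbf{45} (2017), 4419--4476.

\bibitem{KPT} Z.~Kabluchko, J.~Prochno and C.~Th\"ale, \emph{Sanov-type large deviations in Schatten classes}, arXiv:1808.04862.

\bibitem{KT} T.~Kaufmann and C.~Th\"ale, \emph{Weighted $p$-radial distributions on Euclidean and matrix $p$-balls with applications to large deviations}, arXiv:2109.01370.

\bibitem{KLR} S.~S.~Kim, Y.-T.~Liao and K.~Ramanan, \emph{An asymptotic thin shell condition and large deviations for random multidimensional projections}, arXiv:1912.13447. Numbering and formulas quoted above refer to the revised arXiv text.

\bibitem{KR} S.~S.~Kim and K.~Ramanan, \emph{A conditional limit theorem for high-dimensional $\ell^p$-spheres}, J. Appl. Probab. \textbf{55} (2018), 1060--1077.

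\bibitem{Kla} B.~Klartag, \emph{A central limit theorem for convex sets}, Invent. Math. \textbf{168} (2007), 91--131.

\bibitem{MP} S.~Matzberger and J.~Prochno, \emph{Large deviations and the asymptotic geometry of Lorentz balls}, arXiv:2611.20761.

\bibitem{Pro} J.~Prochno, \emph{The large and moderate deviations approach in geometric functional analysis}, arXiv:2403.03940.

\end{thebibliography}

\end{document}
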